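# Device-to-Device Private Caching: Order Optimality at Every Cache Size

Claude

*Autonomous unpublished manuscript*

## Abstract

Wan, Sun, Ji, Tuninetti and Caire introduced demand-private device-to-device (D2D) caching with $N$ files, $K$ users and caches of size $M$. They determined the optimal load within a factor of 6 or 12, except when $N\ge K$ and $M<2N/K$. In that regime, order optimality was later proved under uncoded placement and, for $K>2$, a stronger privacy requirement.

We determine the optimal load within a constant factor for all parameters, with arbitrary coded placement and privacy against individual users. The factor is 3 when packet headers reveal how packets are formed from the library. Without that requirement it is 4, and it is still 3 on the whole range of the original theorem. With revealing headers, we also find the exact load on an initial memory interval for every $N$ and $K$. Without them, we show that the worst-case multiplicative cost of privacy is exactly 4.

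## 1. Model, previous work and results

### 1.1 Model

We use the trusted-server model of [1]. There are $K\ge2$ users and $N\ge2$ independent uniform $B$-bit files $F=(F_1,\dots,F_N)$. We take $N/K\le M\le N$ and let $B\to\infty$.

* **Placement.** The metadata $P=(P_1,\dots,P_K)$ is independent of $F$. User $k$ stores $Z_k=(P_k,C_k)$, where $C_k$ is any function of $(P_k,F)$ and $H(Z_k)\le MB+o(B)$.
* **Delivery.** A server with no access to $F$ generates headers $Q=(Q_1,\dots,Q_K)$ from $P$, the demand vector $d\in[N]^K$ and its own coins. User $k$ broadcasts $X_k=(Q_k,Y_k)$, where the payload $Y_k$ is a function of $(Q_k,Z_k)$. The load is $R$ if $\sum_kH(X_k)\le RB+o(B)$ for every $d$.
* **Decoding.** User $k$ recovers $F_{d_k}$ from $(X,Z_k,d_k)$ with error probability $o(1)$.
* **Privacy.** The law of $(X,Z_k)$ depends on $d$ only through $d_k$.

Here $X,Y,Z,C$ denote the tuples over all users. In [1], decoding is written in the Fano form $H(F_{d_k}\mid X,Z_k)=o(B)$. The converses for Theorems 1 and 2 use only that form.

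In [1], a header is said to describe how the packets are composed, but the formal constraints do not require this. The distinction affects the answer, so we treat both versions. A scheme has **open headers** if $Y$ is a function of $(Q,F)$. Define three optimal loads:

* $R_{\rm open}$, for private schemes with open headers;
* $R_{\rm hid}$, for all private schemes, so that headers may hide the composition;
* $R_{\rm np}$, with no privacy requirement.

Clearly $R_{\rm np}\le R_{\rm hid}\le R_{\rm open}$. The infima are achievable by a diagonal argument. Memory sharing with independent randomness preserves all the constraints.

We use the following notation throughout:
$$u=\frac{KM-N}{K-1}\in[0,N],\qquad \eta=1-\frac1K,\qquad a=\frac NK,\qquad A=\frac N{K-1}.$$
Thus $M=a+\eta u$ and $N-M=\eta(N-u)$. The parameter $u$ measures memory above the minimum $N/K$.

### 1.2 Best previous results

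Put $U=(K-1)N$. The virtual-user scheme of [1] achieves the lower convex envelope $R_{\rm c}$ of the points
$$(u,R)=\left(\frac{\tau}{K-1},\ \frac{\binom U{\tau+1}-\binom{U-N}{\tau+1}}{\binom U\tau}\right),\qquad \tau=0,\dots,U.\tag{V}$$
It is within a factor 6 of optimal for $N\ge K$ and $M\ge2N/K$, and within a factor 12 for $N<K$.

The journal version [2] removes the server and studies the remaining regime $N>K$, $M<2N/K$. It proves a factor 18 there, but only among schemes that use uncoded placement and resist colluding users. For $K=2$ and uncoded placement, it proves a factor 3 and exact optimality on two memory intervals.

To my knowledge, these remain the best guarantees for this problem. The recent order-optimality results [10–12] concern shared-link networks or secrecy of file contents.

### 1.3 New results

Let $\bar R_{\rm open}$ be the lower convex envelope of (V) and the points
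$$(u,R)=\left(\frac1K,\ N\Big(1-\frac1K\Big)\right),\tag{S}$$
$$(u,R)=\left(1+(t-1)\frac{N-1}{K-1},\ \frac{K-t}{t}\right),\qquad t=1,\dots,K.\tag{P}$$
Let $\bar R_{\rm hid}$ be the envelope after also adding
$$(u,R)=\left(0,\ \frac{rK}{r-1}\right)\qquad\text{for integers }2\le r\le\min\{K,N/K\}.\tag{H}$$

**Theorem 1 (order optimality everywhere).** For all $N,K\ge2$ and $M\in[N/K,N]$:

* (a) $R_{\rm open}\le\bar R_{\rm open}\le3R_{\rm open}$.
* (b) $R_{\rm hid}\le\bar R_{\rm hid}\le4R_{\rm np}\le4R_{\rm hid}$.
* (c) If $N<3K/2$ or $u\ge1$, then $\bar R_{\rm open}\le3R_{\rm np}$.

Part (c) covers the whole range of the theorem in [1]. It therefore replaces both 6 and 12 by 3 under either header convention.

**Theorem 2 (exact load and a sharp threshold).** For $0\le u\le1$,
$$N(1-u)\le R_{\rm open}\le N(1-u)+\max\{Ku-1,0\}.$$
In particular, $R_{\rm open}=N(1-u)$ for $N/K\le M\le N/K+(K-1)/K^2$. For fixed $K$ and $u$, the load $R_{\rm open}$ grows linearly in $N$ if $u<1$, and is at most $K-1$ if $u\ge1$.

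**Theorem 3 (the cost of privacy with hidden headers).** If $M=N/K$ and $N\ge K^2$, then
$$\frac{K^2}{K-1+K/N}\le R_{\rm hid}\le\frac{K^2}{K-1}.$$
Moreover, the supremum of $R_{\rm hid}/R_{\rm np}$ over all parameters with $M<N$ is exactly 4.

The schemes attaining $\bar R_{\rm open}$ need no server and resist any coalition. Conversely, a server can simulate users' public queries. Hence Theorems 1(a) and 2 also hold in the serverless setting of [2], with or without collusion, when the queries are independent of the file contents and specify the packets' composition.

A better analysis of (V) alone could not give Theorem 1. At $u=1$, equation (7) below gives $R_{\rm c}\ge(N-1)/2$, whereas $R_{\rm open}\le K-1$.

**Sources of the ideas.** Lemma 1 applies the secret-key capacity bound of Csiszár and Narayan [9] to caching. Lemma 2 adds D2D weights to the converse of Yu, Maddah-Ali and Avestimehr [5]. Scheme (S) adapts the shared-link MDS scheme of Lu, Liu, Kang and Li [7]. Scheme (P) combines the privacy keys of Yan and Tuninetti [6] with the D2D delivery of Ji, Caire and Molisch [3]. Scheme (H) has a new placement, and it hides file labels by shuffling, as in Kamath, Ravi and Dey [8].

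## 2. A secret-key converse

The caches jointly determine the library. Indeed, under a demand with $d_1=n$,
$$H(F_n\mid Z)=H(F_n\mid Z,Q)\le H(F_n\mid X,Z_1)=o(B).$$
Since $Q$ is independent of $F$, it follows that $H(Z\mid Q)\ge NB-o(B)$ under every demand.

If all users request the same file, the part of it not revealed by the broadcast is a secret key shared by all of them. Such a key needs redundant memory.

**Lemma 1.** In any scheme, under the demand $(n,\dots,n)$, we have $H(F_n\mid X)\le uB+o(B)$.

*Proof.* Every user decodes $F_n$, so
$$\begin{aligned}H(Z\mid X)&\le H(F_n\mid X)+\sum_kH(Z_k\mid X,F_n)\\&=\sum_kH(Z_k\mid X)-(K-1)H(F_n\mid X)+o(B).\end{aligned}$$
Since $Y_k$ is a function of $(Q,Z_k)$,
$$H(Z_k\mid X)\le H(Z_k\mid Q,Y_k)\le MB-H(Y_k\mid Q)+o(B),$$
$$H(Z\mid X)=H(Z\mid Q)-H(Y\mid Q)\ge NB-\sum_kH(Y_k\mid Q)-o(B).$$
Together these give $(K-1)H(F_n\mid X)\le(KM-N)B+o(B)$. ∎

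Now take a private scheme with open headers. The law of $Q$ depends only on $d_1$, and also only on $d_2$, so it does not depend on $d$. Since $Q$ is independent of $F$ and $Y$ is a function of $(Q,F)$, the joint law of $(X,F)$ does not depend on $d$ either.

Lemma 1 therefore holds for every $n$ under this single law. Independence of the files gives $H(X)\ge\sum_nI(F_n;X)$, and so
$$R_{\rm open}\ge N(1-u).\tag{1}$$

## 3. A D2D converse that does not use privacy

For a fixed demand, let $h$ and $i$ denote entropy and mutual information conditioned on $(P,Q)$ and divided by $B$. Pass to a subsequence on which all the finitely many such quantities involving files, caches and payloads converge, and use the limits. Then
$$h(Y_k\mid C_k)=0,\qquad h(F_{d_k}\mid Y,C_k)=0,\qquad h(C_k)\le M,\qquad h(C)=N,\qquad h(Y)\le R.$$
The files are independent with unit entropy. Quantities involving only files and caches do not depend on $d$.

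Let $J=\min\{N,K-1\}$. Put $\kappa=1/K$ if $N\ge K$, and $\kappa=0$ otherwise. Define
$$w_j=\frac1{\eta-\kappa(j-1)}\ge\frac1\eta\qquad(1\le j\le J).$$

**Lemma 2.** If $R$ is achievable, there are numbers $\beta_j\in[0,1/j]$ such that
$$R\ge\sum_{j=1}^Jw_j(1-j\beta_j),\qquad (N-j+1)\beta_j+\sum_{l<j}\beta_l\le M\quad(1\le j\le J).\tag{2}$$

*Proof.* Take a demand vector with $\min\{N,K\}$ distinct entries, and relabel the users and the files uniformly at random. Choose users $k_1,\dots,k_J$ in turn, each uniformly among those whose demand differs from all previously chosen demands. Put $n_j=d_{k_j}$. By symmetry, $(k_j)$ and $(n_j)$ are independent uniform sequences of distinct elements.

Let $\mathcal G_j=(C_{k_l},F_{n_l})_{l\le j}$, and set
$$y_j=\mathbb E\,h(Y\mid\mathcal G_j),\qquad e_j=\mathbb E\,h(F_{n_j}\mid\mathcal G_{j-1},C_{k_j}).$$
The decoding and encoding constraints give
$$e_j+y_j=\mathbb E\,h(Y\mid\mathcal G_{j-1},C_{k_j})\le y_{j-1}-\mathbb E\,h(Y_{k_j}\mid\mathcal G_{j-1}).$$

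Suppose that $N\ge K$ or $j=1$. Given $d$ and the earlier choices, $k_j$ is then uniform among the $K-j+1$ unchosen users. The chosen users' payloads are determined by $\mathcal G_{j-1}$. By subadditivity, the subtracted term is at least $y_{j-1}/(K-j+1)$. In the other cases we bound it below by zero.

With $w_0=1$, we obtain $w_j(e_j+y_j)\le w_{j-1}y_{j-1}$ in every case. Summing gives $R\ge y_0\ge\sum_jw_je_j$. Define $\beta_j=(1-e_j)/j$.

Let $\Gamma(j,l)$ be the average entropy of $j$ caches given $l$ files. Then $j\beta_j=\Gamma(j,j-1)-\Gamma(j,j)$. This is the average information that $j$ caches carry about one further file, given $j-1$ files. The $N-j+1$ further files are independent, so
$$\Gamma(j,j-1)\ge(N-j+1)\,j\beta_j.$$
Han's inequality says that the average entropy per variable of a $j$-subset is nonincreasing in $j$. Hence
$$\frac{\Gamma(j+1,j)}{j+1}\le\frac{\Gamma(j,j)}j=\frac{\Gamma(j,j-1)}j-\beta_j.$$
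Iterating from $\Gamma(1,0)\le M$ proves the second part of (2). ∎

Next we put this bound in closed form.

**Lemma 3.** Let $M<N$, let $R$ be achievable, and put $f=(N-u)/R$. Then $f\le N$. If $f>3$, then $N\ge4$ and
$$\frac f2\le M+\frac1{2f}\qquad\text{when }N<K,\tag{3}$$
$$\frac f2\le T+\frac1{2f}+\frac A{3f^2}\qquad\text{when }N\ge K,\tag{4}$$
where $T=\left(1-\frac1{3K}\right)u+\frac{A+a}3$.

*Proof.* The first term of (2) gives $R\ge(1-M/N)/\eta=1-u/N$, so $f\le N$. Assume now that $f>3$. Then $N\ge4$ and $R<N/3$.

*Step 1: choose a threshold.* For $j\le\min\{N,K\}$, put
$$\rho_j=\frac{M-\sum_{l<j}\beta_l}{N-j+1}.$$
Since $\beta_j\le\rho_j$, this sequence is nondecreasing. It starts at $M/N\in[1/K,1)$.

Some index satisfies $j\rho_j\ge1$. If $N\ge K$, take $j=K$. If $N<K$ and no such index exists, then every $\beta_j<1/N$. In that case (2) gives $R\ge(N-1)/2>N/3$, a contradiction.

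Let $s+1$ be the first such index, and put $p=\max\{\rho_s,1/(s+1)\}$. Then $1\le s\le J$, $\rho_s\le p\le\rho_{s+1}$, and $x:=1/p$ lies in $[s,s+1]$. Thus $\beta_j\le p$ for $j\le s$, and
$$\sum_{j\le s}(p-\beta_j)=sp-M+(N-s)\rho_{s+1}\ge Np-M=:\eta\Delta\ge0.$$
Dropping the nonnegative terms with $j>s$ from (2) gives
$$R\ge\sum_{j\le s}w_j(1-jp)+\frac1\eta\sum_{j\le s}j(p-\beta_j).\tag{5}$$

*Step 2: bound the two sums.* Let $S_0=\sum_{j\le s}(1-jp)$ and $S_1=\sum_{j\le s}j(1-jp)$. Direct summation gives
$$S_0-\frac{x-1}2=\frac{(x-s)(s+1-x)}{2x}\ge0,\qquad S_1-\frac{x+1}3S_0=\frac{s(x-s)(s+1-x)}{3x}\ge0.$$
Put
$$\zeta=\eta+\frac{2\kappa}3\le1,\qquad \alpha=\frac{N\kappa}{3\eta},\qquad E=\frac{\zeta Np}{\eta}-\alpha.$$
Here $E>0$, since $\kappa x\le1$ and $\zeta\ge1/2$. The weight $w_j$ is a convex nondecreasing function of $j$. By Jensen's inequality, the first sum in (5) is at least
$$\frac{(x-1)/2}{\eta-\kappa(x-2)/3}=\frac{N-u-\Delta}{2E}.$$

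For $z_j\in[0,1]$ we have $(\sum_jz_j)^2\le\sum_j(2j-1)z_j$. Taking $z_j=1-\beta_j/p$ shows that the second term of (5) is at least $\Delta/2+\eta\Delta^2/(2p)$. Therefore
$$2R\ge\frac{N-u-\Delta}E+\Delta+\frac{\zeta N\Delta^2}{E+\alpha}.\tag{6}$$

*Step 3: eliminate the threshold.* Note that $N-u-\Delta=N(1-p)/\eta\ge0$. If $E\le1$, then (6) gives $f\le2$. So $E>1$, and $\Delta-\Delta/E\ge0$. With $D=f/2$, inequality (6) implies
$$\frac1D\ge\frac1E+\frac{(\zeta\Delta)^2}{E+\alpha}.$$
Hence $E\ge D$ and
$$(\zeta\Delta)^2\le\frac{E+\alpha}{E}\cdot\frac{E-D}{D}\le\frac{D+\alpha}{D^2}(E-D).$$
The arithmetic–geometric mean inequality gives $\zeta\Delta\le E-D+(D+\alpha)/(4D^2)$. Consequently
$$\frac{\zeta M}\eta=E+\alpha-\zeta\Delta\ge\left(\frac f2+\alpha\right)\left(1-\frac1{f^2}\right).$$

For $\kappa=0$ this is (3). For $\kappa=1/K$ we have $\zeta=1-1/(3K)$ and $\alpha=A/3$. Also $\zeta M/\eta-\alpha=\zeta(u+A)-A/3=T$, because $A/K=A-a$. This gives (4). ∎

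## 4. Schemes with open headers

In each scheme of this section, user $j$ draws its metadata $P_j$ independently of the others. It announces a query $\ell_j$, a function of $(P_j,d_j)$ that is uniform whatever $d_j$ is. The whole broadcast is a function of the queries and $F$.

For any coalition, the outsiders' queries are uniform and independent of $F$ and the coalition's metadata. So each scheme has open headers, needs no server, and is perfectly private against any coalition.

### 4.1 The points (V)

We recall the construction of [1, 2]. Split each file into $K$ blocks, and let user $k$ store block $k$ of every file. On these blocks, user $k$ runs the shared-link scheme of [4] for the $U$ virtual users $(j,m)$, where $j\ne k$ and $m\in\mathbb Z_N$. With cached fraction $\tau/U$, that scheme has the load stated in (V).

User $j$ draws $P_j$ uniformly from $\mathbb Z_N$ and stores the caches of $(j,P_j)$. It announces $\ell_j=d_j-P_j$. Virtual user $(j,m)$ is served file $m+\ell_j$.

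Put $q=1-u/N$. We claim that
$$N-\frac{N+1}2u\le R_{\rm c}\le\sum_{j=1}^Nq^j.\tag{7}$$
The load in (V) equals $\sum_{j=1}^N\binom{U-j}\tau/\binom U\tau$. Its $j$th term is the probability that a uniform $\tau$-subset of $[U]$ avoids $[j]$. By the union bound, this probability is at least $1-ju/N$, which gives the lower bound. Memory sharing with $\tau\sim\mathrm{Bin}(U,u/N)$ gives the upper bound.

### 4.2 The point (S)

Again user $k$ stores block $k$ of every file. Encode block $k$ of $F_n$ with an MDS code of length $2K-2$ and dimension $K$. Label the symbols $W_{n,k}^{j,c}$, for $j\ne k$ and $c\in\{0,1\}$. Each has $B/K^2$ bits.

User $j$ draws $P_j$ uniformly from $\mathbb F_2^N$. For each $k\ne j$, it also stores
$$\bigoplus_{n=1}^NW_{n,k}^{j,P_j(n)}.$$
Thus $M=N/K+(K-1)/K^2$, that is, $u=1/K$.

User $j$ announces $\ell_j=P_j+\mathbf e_{d_j}$, where $\mathbf e_n$ is the $n$th unit vector. User $k$ sends $W_{n,k}^{j,\ell_j(n)}$ for all $n$ and all $j\ne k$. The load is $N(K-1)/K$.

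User $j$ can cancel all terms with $n\ne d_j$ from its stored sum. The remaining symbol differs in position from the $K-1$ broadcast symbols of the same codeword. It therefore has $K$ symbols and decodes the block.

### 4.3 The points (P)

Split $F_n$ into $t\binom Kt$ equal pieces $F_n^{\mathcal T,k}$, indexed by $t$-subsets $\mathcal T\subseteq[K]$ and $k\in\mathcal T$. For $z\in\mathbb F_2^N$, write $z\cdot F^{\mathcal T,k}=\bigoplus_nz(n)F_n^{\mathcal T,k}$.

User $j$ draws $P_j$ uniformly from $\mathbb F_2^N$. It stores all pieces with $j\in\mathcal T$, and the sums $P_j\cdot F^{\mathcal T,k}$ for $j\notin\mathcal T$. Thus $M=Nt/K+1-t/K$, which gives the value of $u$ in (P).

User $j$ announces $\ell_j=P_j+\mathbf e_{d_j}$. For every $(t+1)$-subset $\mathcal S$ and every $k\in\mathcal S$, user $k$ sends
$$\bigoplus_{j\in\mathcal S\setminus\{k\}}\ell_j\cdot F^{\mathcal S\setminus\{j\},k}.$$
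User $j$ cancels the other terms and adds its stored sum to obtain $F_{d_j}^{\mathcal S\setminus\{j\},k}$. The load is $(t+1)\binom K{t+1}/\big(t\binom Kt\big)=(K-t)/t$.

**Proof of Theorem 2.** The lower bound is (1). For the upper bound, share memory among the points $(u,R)=(0,N)$, $(1/K,N\eta)$ and $(1,K-1)$. ∎

## 5. Hidden headers at minimum memory

We now achieve (H). The idea is to store the library so that the combinations a user must send look uniformly random to that user.

Split each file into $K$ blocks. Each block is handled by $r$ cyclically consecutive users in roles $1,\dots,r$, so that every user plays every role exactly once. Different blocks use independent randomness, so it suffices to describe one block.

Work over a field $\mathbb F$ of size $2^{\lfloor\sqrt B\rfloor}$. All metadata and headers then have $o(B)$ bits. Everyone stores the $o(B)$ file bits left over by rounding.

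**Placement.** Split the block of each file into $r-1$ pieces. For $j<r$, let $W_j$ be the matrix whose $n$th row is piece $j$ of file $n$. Put $W_r=0$. Since $N\ge rK$, we can write $N=N_1+\dots+N_r$ with every $N_j\ge K$.

Draw a uniform invertible $N\times N$ matrix $\Theta$. Split it into row blocks $\Theta_j$ of heights $N_j$, and split $\Theta^{-1}$ into matching column blocks $\Lambda_j$. A subscript $-j$ means all blocks except the $j$th.

Role $j$ receives the metadata $\Theta_{-j}$ and stores
$$C^{(j)}=\big(\Theta_l(W_j-W_l)\big)_{l\ne j}.$$
This has $N-N_j$ rows. Over all its roles, a user stores $(r-1)N$ pieces of $B/(K(r-1))$ bits each, so $M=N/K$. Each user's metadata also contains a one-time pad for its header. The server knows all the metadata, and hence knows $\Theta$.

Since $\sum_l\Lambda_l\Theta_l=I$,
$$V_j:=\Lambda_{-j}C^{(j)}=W_j-\sum_{l=1}^r\Lambda_l\Theta_lW_l,\qquad\text{so}\qquad V_j-V_r=W_j.\tag{8}$$
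The linear map from $(W_1,\dots,W_{r-1})$ to $(C^{(1)},\dots,C^{(r)})$ is therefore injective. By dimension it is bijective. Given $\Theta$, the $C^{(j)}$ are thus independent and uniform.

**Delivery.** The server extends the set of demanded files to a set of $K$ files. It arranges this set in a uniformly random order, giving a list $S$. Let $G_j$ consist of the rows of $\Lambda_{-j}$ indexed by $S$.

Call role $j$ *good* if every $K$ rows of $\Lambda_j$ are linearly independent. This depends only on the column space of $\Lambda_j$, which is $\ker\Theta_{-j}$.

If role $j$ is good and $G_j$ has rank $K$, put $G_j'=G_j$. Otherwise let $G_j'$ be a fresh uniform rank-$K$ matrix of the same size.

Using the pads, the server tells role $j$ the matrix $G_j'$, and tells each user the position of its demand in $S$. Role $j$ broadcasts $G_j'C^{(j)}$. There are $K$ blocks, each with $r$ roles sending $K$ pieces, so the load is $rK/(r-1)$.

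**Decoding.** The matrix $\Theta^{-1}$ is uniform among invertible matrices, and both $N_j$ and $N-N_j$ are at least $K$. So all the rank conditions hold with probability $1-O_{N,K}(1/|\mathbb F|)$. In that event, (8) gives everyone the rows of each $W_j$ indexed by $S$. Each user selects the row at its own position.

**Perfect privacy.** We first show that, given $(\Theta_{-j},S)$, the matrix $G_j'$ is uniform among rank-$K$ matrices. This is immediate if role $j$ is not good.

Suppose role $j$ is good. For any $N_j\times(N-N_j)$ matrix $L$, replace $\Theta_j$ by $\Theta_j-L\Theta_{-j}$. This preserves the law of $\Theta$ given $\Theta_{-j}$. It fixes $\Lambda_j$ and changes $\Lambda_{-j}$ to $\Lambda_{-j}+\Lambda_jL$. The rows of $\Lambda_j$ indexed by $S$ are independent, so a uniform $L$ makes $G_j$ uniform among all matrices. The claim follows.

The list $S$ is independent of $\Theta$. Hence $(\Theta_{-j},G_j')$ is independent of $S$, and its law does not depend on $d$. The position of a user's demand is uniform in $[K]$. The other users' headers are masked by independent pads.

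Finally, condition on all metadata and headers. Every $G_l'$ has full row rank, so $C^{(j)}$ and the payloads $G_l'C^{(l)}$, $l\ne j$, are independent and uniform. The user's own payload is determined by $(G_j',C^{(j)})$. A user with no role in the block likewise sees only uniform payloads, masked headers and its own position.

Thus the law of each user's view does not depend on $d$. This proves that (H) is achievable. ∎

## 6. Proof of Theorem 1

Achievability was proved in Sections 4 and 5. The case $M=N$ is trivial, so assume $M<N$.

In each case below, we compare an achievable load $\bar R$ with an optimal load $R$. Write
$$g=\frac{N-u}{\bar R},\qquad f=\frac{N-u}R,$$
so that $\bar R/R=f/g$. Cases 1 and 2 prove (c). Case 3 completes (a), and Case 4 completes (b).

### Case 1: $N<3K/2$

Take $R=R_{\rm np}$ and $\bar R=\sum_{j=1}^Nq^j$ from (7). Then $g=u/(1-q^N)$, with $g=1$ at $u=0$. We need two estimates:
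$$g\ge1+\frac{N-1}{2N}u,\qquad \frac32g-u\ge1.36\sqrt q.\tag{9}$$
Both are clear at $u=0$, so let $u>0$.

For the first, convexity gives $q^j\le1-\frac jN(1-q^N)$. Summing over $0\le j<N$ gives $N/g\le N-(N-1)u/(2g)$, as required.

For the second, write $q^N=e^{-\lambda}$. The inequality $1-q\ge\sqrt q\,\ln(1/q)$ gives $u\ge\lambda\sqrt q$. Hence
$$\frac32g-u=u\,\frac{e^\lambda+2}{2(e^\lambda-1)}\ge\sqrt q\,\frac{\lambda(e^\lambda+2)}{2(e^\lambda-1)}.$$
Expanding in a power series and discarding positive terms,
$$\frac{\lambda(e^\lambda+2)-2.72(e^\lambda-1)}\lambda\ge0.28-0.36\lambda+0.045\lambda^2+0.05\lambda^3+0.018\lambda^4.$$
This polynomial is convex on $[0,\infty)$. At $\lambda=1.1$ its value exceeds $0.03$ and its slope lies in $(0,0.02)$. Its tangent there is positive on $[0,\infty)$, which proves (9).

Suppose that $f>3g$. Then Lemma 3 applies, $N\ge4$, and $u\le g<N/3$. In particular $q>2/3$.

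If $N<K$, then (3) gives
$$\tfrac32g-u<M-u+\tfrac16=aq+\tfrac16<q+\tfrac16.$$
This contradicts (9), because $1.36\sqrt q\ge1.36q>q+0.24$.

If $N\ge K$, put $g_0=1+3u/8\le g$. Then (4) and (9) give
$$1.36\sqrt{1-u/N}<\frac{A+a}3-\frac u{3K}+\frac1{6g_0}+\frac A{27g_0^2}.\tag{10}$$
Since $3K\ge2N+1$ and $N\ge4$,
$$A\le\frac{3N}{2N-2}\le2,\qquad A+a\le3+\frac3{2N-2}-\frac3{4N+2}\le\frac{10}3.$$
The left side of (10) is concave in $u$ and the right side is convex. It therefore suffices to refute (10) at $u=0$ and $u=N/3$.

* At $u=0$, the right side is at most $\frac{10}9+\frac16+\frac2{27}=\frac{73}{54}<1.36$.
* At $u=N/3$, we have $g_0\ge3/2$. The first two terms sum to $\frac29(A+a)+\frac A9\le\frac{26}{27}$. So the right side is at most $\frac{26}{27}+\frac19+\frac8{243}=\frac{269}{243}<1.11<1.36\sqrt{2/3}$.

Hence $f\le3g$.

In the remaining cases $N\ge3K/2$. Put $\zeta=1-1/(3K)$ and $b=(N-1)/(K-1)$. Then
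$$b\ge\frac32+\frac1{2(K-1)},\qquad\text{and}\qquad A\le\frac43b\ \text{ when }N\ge4.\tag{11}$$

### Case 2: $N\ge3K/2$ and $u\ge1$

Take $R=R_{\rm np}$. Write $u=1+(t-1)b$ with real $t\in[1,K)$, and let $\bar R$ interpolate the points (P) linearly. Then $N-u=b(K-t)$, so $g=b\gamma$ with $\gamma=(K-t)/\bar R$.

On each interval $[m,m+1]$ with integer $m$, we have $\bar R\le(K-t)/m$, since this holds at both ends. Thus $\gamma\ge\lfloor t\rfloor$.

Suppose that $f>3g$. Then $t<K-1$, since otherwise $f>3(N-1)>N$. Using $u+A=tb+K/(K-1)$ and (11),
$$T=b\left(\zeta t-\frac13\right)+1+\frac1{3(K-1)}\le b\left(\zeta t+\frac13\right).$$
Since $f>3b$ and $b\ge3/2$,
$$\frac1{2f}+\frac A{3f^2}\le\frac1{6b}+\frac4{81b}\le\frac b9.$$
So (4) implies
$$\tfrac32\gamma<\zeta t+\tfrac49.\tag{12}$$
We refute (12) in three ranges.

**For $t\ge3$.** Here $\frac32\gamma\ge\lfloor t\rfloor+\frac32>t+\frac12$.

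**For $2\le t<3$.** Here $K\ge4$ and $\bar R=K(5-t)/6-1$. Thus
$$6\bar R\left(\tfrac32\gamma-t-\tfrac12\right)=K\left[9-(t+\tfrac12)(5-t)\right]-3t+3.$$
The bracket is positive. So the expression is at least its value at $K=4$, which is $4t^2-21t+29$. This is positive because $21^2<16\cdot29$.

**For $1\le t<2$.** Here $K\ge3$ and $\bar R=K(3-t)/2-1$. Thus
$$2\bar R\left(\tfrac32\gamma-\zeta t-\tfrac49\right)=K\left[3-(t+\tfrac49)(3-t)\right]+\frac89-\frac{t^2}3-\frac{2t}{3K}.$$
The bracket is at least $3-(31/18)^2>0$. So the expression is at least its value at $K=3$, which is $(24t^2-71t+53)/9$. This is positive because $71^2<4\cdot24\cdot53$.

This proves (c).

### Case 3: $N\ge3K/2$ and $u<1$, open headers

Take $R=R_{\rm open}$. For $u\le1/K$, Theorem 2 gives exact optimality. Otherwise put $v=1-u$ and $x=(K-1)/R$, and take
$$\bar R=Nv+Ku-1=(K-1)\big(1+(b-1)v\big).$$
Then
$$\bar R/R=x+(b-1)xv,\qquad xv\le1/b,\tag{13}$$
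where the inequality follows from (1).

Suppose that $\bar R>3R$. Then $x>2+1/b$ and $f\ge xb>2b+1\ge4$. By (11),
$$\frac1{2f}+\frac A{3f^2}\le\frac18+\frac{4b}{9(2b+1)^2}\le\frac16.$$
Since $N\ge K+1$, we have $A+a\le2b+1/K$. Therefore
$$T\le\frac{2b}3+1-v+\frac v{3K},\qquad \frac f2=\frac{xb}2+\frac{xv}{2(K-1)}\ge\frac{xb}2+\frac v{3K}.$$
Now (4) yields
$$x\le\frac43+\frac7{3b}-\frac{2v}b<3.$$
In particular $v\ge xv/3$. Also $b-1-\frac2{3b}>0$ for $b\ge3/2$. Substituting in (13),
$$\frac{\bar R}R\le\frac43+\frac7{3b}+xv\left(b-1-\frac2{3b}\right)\le3-\frac23\left(1-\frac1b\right)^2<3.$$
This contradiction proves (a).

### Case 4: $N\ge3K/2$ and $u<1$, hidden headers

Take $R=R_{\rm np}$ and $n=\min\{N,2K\}$. The point $(0,n)$ is achieved by (V), or by (H) with $r=2$. Sharing memory with $(1,K-1)$ achieves
$$\bar R=n(1-u)+(K-1)u.$$
If $K=2$, then $\bar R\le4-3u\le4(1-u/N)\le4R$.

Let $K\ge3$, so that $A\le3a/2$. Put $\nu=n/K\in[3/2,2]$. Then
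$$g\ge\frac Nn\cdot\frac{n-u}{n-(n-K+1)u}\ge\frac Nn\left(1+\Big(1-\frac1\nu\Big)u\right)\ge1.$$
If $f>4g$, then (4) gives
$$2g<u+\frac{A+a}3+\frac18+\frac A{48}\le u+\frac18+\frac{7a}8.$$
Multiply by $n/N\le1$, and use $u\le1$ and $\nu\le2$:
$$3-\frac2\nu\le2+\left(1-\frac2\nu\right)u<\frac18+\frac{7\nu}8.$$
But the concave function $3-2/\nu$ exceeds $(1+7\nu)/8$ at $\nu=3/2$ and at $\nu=2$, and hence between them. This contradiction proves (b). ∎

## 7. Proof of Theorem 3

The upper bound is (H) with $r=K$.

For the lower bound, take a private scheme with $u=0$ and use the notation $h,i$ of Section 3. By privacy, $H(X_k)$ does not depend on $d$. Let $R_k=\lim H(X_k)/B$ along a subsequence, and let $R=\sum_kR_k$.

The pair $(C_k,Y_k)$ is a function of $(P_k,Q_k,F)$, and $(P_k,Q_k)$ is part of user $k$'s view. So every $h$- or $i$-quantity involving only files, $C_k$ and $Y_k$ depends on $d$ only through $d_k$.

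*Step 1: the broadcast reveals the requested contents.* Let $d$ have distinct entries, forming the set $S$. The joint law of $X$ and user $k$'s decoded estimate is the same under $d$ as under $(d_k,\dots,d_k)$. Lemma 1 and Fano's inequality therefore give $H(F_{d_k}\mid X)=o(B)$ under $d$. Thus $h(F_S\mid Y)=0$, and
$$K=i(F_S;Y)\le i(F_S;Y_k)+R-R_k.\tag{14}$$

*Step 2: a cache carries little information about an average file.* Since $KM=N=h(C)$, we have $i(C_{-k};C_k)=0$. For $n\in S$, it follows that
$$i(F_n;C_k\mid Y_k)\le i(Y;C_k\mid Y_k)\le i(C_{-k};C_k)=0.$$
So $i(F_n;C_k)=i(F_n;Y_k)$.

Keep $d_k$ fixed and vary the other demands. This extends the equality to every $n\in[N]$. By independence of the files, $\sum_ni(F_n;C_k)\le R_k$.

*Step 3: average over demands.* Let $d$ be uniform among vectors with distinct entries. By Step 2,
$$\theta:=\mathbb E\,i(F_{d_k};Y_k)\le R_k/N.$$
Given $d_k$, the set $S\setminus\{d_k\}$ is a uniform $(K-1)$-subset of the other files. Han's inequality for those files, conditioned on $(Y_k,F_{d_k})$, gives
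$$\mathbb E\,i(F_S;Y_k)\le\theta+\frac{K-1}{N-1}(R_k-\theta)\le\frac KNR_k.$$
Averaging (14) and summing over $k$ gives $K^2\le(K-1+K/N)R$. This is the lower bound.

Finally, take $K=2$ and $M=N/2$. Without privacy, each user can store half of every file, so $R_{\rm np}\le1$. The bounds just proved give $R_{\rm hid}\to4$ as $N\to\infty$. Together with Theorem 1(b), this shows that $\sup R_{\rm hid}/R_{\rm np}=4$. ∎
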